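\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\cone}{\mathscr{N}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\d}{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Vacuum spacetimes with prescribed null infinity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic characteristic initial value problem for the vacuum
Einstein equations in every dimension $n+2\ge4$, for an arbitrary closed
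cross-section of null infinity and data of any size. We also prove the
conjecture of Mars and S\'anchez-P\'erez on the radiative obstruction tensor.
It follows that a closed conformal manifold of even dimension $n\ge4$ is a
cross-section of a smooth vacuum null infinity if and only if its
Fefferman-Graham obstruction tensor vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Friedrich \cite{friedrich} used his conformal field equations to study the
\emph{asymptotic characteristic initial value problem}: find a Ricci-flat
Lorentzian metric with given radiation at null infinity $\scri$ and given
geometry on a null hypersurface that meets $\scri$. In dimension four,
K\'ann\'ar \cite{kannar} solved it for smooth data near the intersection of the
two hypersurfaces, and Hilditch, Valiente Kroon and Zhao \cite{hvz} extended the
solution along $\scri$. Scattering constructions in dimension four are given in
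\cite{dhr,kk}.

Friedrich's equations are not available in higher dimensions. There one has
solutions close to Minkowski space \cite{ac,wang}, while for a general
cross-section $(S,h)$ of $\scri$ the theory is formal. Expansions, including
logarithmic terms, are derived in \cite{capone,cmpt,rf}; see \cite{cms} for
dimension four. Recently Mars and S\'anchez-P\'erez \cite{msp} identified the
free data at a smooth $\scri$ in any dimension and solved the Einstein equations
to infinite order, provided that two obstruction tensors vanish. They note that
the existence theorems for the asymptotic characteristic problem are confined to
dimension four and spherical cross-sections. They also show that in dimension
six the derivative of their \emph{radiative obstruction tensor} along the
generators of $\scri$ is a multiple of the Bach tensor of $h$. They conjecture
that in all higher even dimensions a suitable number of such derivatives gives a
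multiple of the Fefferman-Graham obstruction tensor $\cO$ of $h$ (see also
\cite[Conjecture 6.33]{thesis}). We settle both the existence problem and the
conjecture.

Let $(S,h)$ be a closed Riemannian manifold of dimension $n\ge2$. Put $m=n/2$
and $J=\mathrm{Scal}_h/(2n-2)$, and let $I=(-U,0]$ with $0<U\le\infty$. We use
coordinates $u\in I$, $x=1/r>0$ and $y^A$ on $S$, and write $\scri=\{x=0\}$,
$\cone=\{u=0\}$ and $\ell=\log x$. A metric is in \emph{normal form} if
\begin{equation}\label{nf}
g=-2\,\d u\,\d r-V\d u^2+r^2H_{AB}(\d y^A+\beta^A\d u)(\d y^B+\beta^B\d u),
\end{equation}
where, as $x\to0$,
\begin{equation}\label{exp}
H\sim h+\sum_{k\ge1}x^kh_k,\qquad
\beta\sim\sum_{k\ge2}x^k\beta_k,\qquad
V\sim\sum_{k\ge1}x^{k-1}v_k .
\end{equation}
Here $k\in\frac12\mathbb Z$, and $h_k,\beta_k,v_k$ are polynomials in $\ell$
whose coefficients are smooth on $I\times S$. We require that $h_1$ and $v_1$ do
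not contain $\ell$ and that $\tr h_1=-2uJ$. The last condition fixes the origin
of $r$. Expansions and $O$-symbols are always meant to hold with all derivatives
with respect to $\partial_u$, $x\partial_x$ and $\partial_A$, locally uniformly
in $u$. A ring denotes the trace-free part with respect to $h$.

A metric in normal form induces the fields
\begin{equation}\label{data}
\Xi=\mathring h_m|_{\ell=0},\qquad H^0=H|_{u=0},\qquad
\mu=v_n|_{\ell=0,\,u=0},\qquad \nu=\beta_{n+1}|_{\ell=0,\,u=0}.
\end{equation}
We call $\Xi$ the \emph{radiation field}. The fields $\mu$ and $\nu$ play the
role of the mass and angular momentum aspects. A \emph{data set} is any
quadruple $(\Xi,H^0,\mu,\nu)$ induced in this way for which $r^2H^0$ satisfies
the Raychaudhuri equation, that is, the right side of \eqref{RLL} vanishes on
$\cone$. This is a linear ordinary differential equation for the conformal
factor of $H^0$, see \eqref{ray}. A \emph{solution on $[u_0,0]$} is a smooth
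Ricci-flat metric on $\{u_0\le u\le0,\ 0<x<\varepsilon\}$, for some
$\varepsilon>0$, which agrees to infinite order along $\scri$ and along $\cone$
with a metric in normal form that induces the data.

A metric $g$ has a \emph{smooth null infinity} if $\hat g=\Omega^2g$ extends as
a smooth Lorentzian metric to a null boundary $\scri$ with defining function
$\Omega$. A \emph{cut} is a hypersurface of $\scri$ transverse to the
generators. It inherits a conformal structure.

\begin{theo}\label{main}
Let $(S,h)$ be a closed Riemannian manifold of dimension $n=2m\ge2$, where $m$
need not be an integer.
\begin{enumerate}
\item\label{m1} Every data set has a solution on $[u_0,0]$, for every
$u_0\in I$, $u_0<0$. If $u_0<u_1<0$, any two such solutions are isometric near
the part $[u_1,0]\times S$ of $\scri$, by a map that is the identity to infinite
order along $\scri$ and $\cone$.
\item\label{m2} Let $n\ge4$ be even. Let $g$ have a smooth null infinity, with
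$\Ric(g)=O(\Omega^{m-1})$ and with $\Omega$ chosen so that $\Hess\Omega=0$ on
$\scri$. Write $\partial_u$ for the gradient of $\Omega$ on $\scri$ and $h$ for
the metric on the cuts $u=\mathrm{const}$. Let $\cR$ be the radiative
obstruction tensor, that is, the trace-free part of the restriction of
$\Omega^{1-m}\Ric(g)$ to these cuts. Then
\begin{equation}\label{conj}
\partial_u^{m-1}\cR=\frac{n-2}{2^{m-1}(m-1)!}\,\cO .
\end{equation}
\item\label{m3} $(S,[h])$ is a cut of a smooth null infinity of a Ricci-flat
metric if and only if $n$ is odd, or $n=2$, or $\cO=0$. In these cases every
trace-free symmetric tensor field on $[u_0,u_1]\times S$, $u_0<u_1<0$, is the
restriction of the radiation field of a solution whose expansion contains no
logarithms. For even $n$ this solution has a smooth null infinity.
\end{enumerate}
\end{theo}

We give the proof now, assuming the results of the later sections.

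\begin{proof}
Part (\ref{m1}) rests on three statements.
\begin{enumerate}
\item[(A)] A data set determines exactly one series \eqref{exp} that solves
$\Ric=0$ formally (Proposition \ref{formal}).
\item[(B)] This series is the expansion of a metric $g_0$ in normal form that
induces the data and whose Ricci tensor vanishes to infinite order along $\cone$
as well. The Taylor series of $g_0$ along $\cone$ is unique (Proposition
\ref{coneprop}).
\item[(C)] Such a $g_0$ can be made Ricci-flat by adding a tensor that vanishes
to infinite order along $\scri$ and $\cone$. The result is unique up to isometry
(Theorem \ref{exact}).
\end{enumerate}
Together they give existence. If two solutions have the same data, then by (A)
and (B) they agree to infinite order along both hypersurfaces, and (C) applies.

For part (\ref{m2}), Lemma \ref{gauge} puts $g$ in normal form, with integer
powers, no logarithms and $x/\Omega=1$ on $\scri$. Since
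$\partial_r=-x^2\partial_x$, the hypothesis gives
\[
\Ric(\partial_r,\partial_r)=O(x^{m+3}),\quad
\Ric(\partial_r,\partial_A)=O(x^{m+1}),\quad
\Ric(\partial_A,\partial_B)=O(x^{m-1}).
\]
These are the assumptions of Theorem \ref{obstruction}, which yields
\eqref{conj}.

If $g$ is Ricci-flat with a smooth null infinity and $n\ge4$ is even, then by
Lemma \ref{gauge} we may apply part (\ref{m2}) near any cut. As $\cR=0$, we get
$\cO=0$. Conversely, in each of the three cases of part (\ref{m3}), extend the
given field to a field $\Xi$ that vanishes near $u=0$. By Proposition
\ref{nolog}, the formal solution with data $(\Xi,h,0,0)$ has no logarithms, and
it has only integer powers if $n$ is even or $\Xi=0$. Part (\ref{m1}) provides a
Ricci-flat $g$ with this expansion. When only integer powers occur,
$x^2g=2\,\d u\,\d x+h+O(x)$ is smooth up to $x=0$.
\end{proof}

In particular, the formal solutions of \cite{msp} with closed Riemannian cuts
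are expansions of true vacuum metrics (Corollary \ref{realise}). In odd
dimensions the radiation enters at a half-integer power of $x$, in agreement
with \cite{hw}. All our statements concern a neighbourhood of a compact part of
$\scri$, and uniqueness is asserted among metrics that have an expansion
\eqref{exp}.

\section{Formal solutions at null infinity}

The recursion in this section is a version of the Bondi-Sachs hierarchy; compare
\cite{cms,capone,msp}. We derive it in the form that we need. For a metric in
normal form put
\[
\gamma=r^2H,\qquad L=\partial_r,\qquad
N=\partial_u-\beta^A\partial_A-\tfrac12V\partial_r .
\]
The components $R_{LL},R_{LA},\dots$ of the Ricci tensor in the frame
$L,N,\partial_A$ are listed in the appendix. They have expansions
\[
R_{LL}\sim\sum_{k>1}a_kx^{k+2},\qquad R_{LA}\sim\sum_{k\ge2}b_kx^k,\qquad
R_{AB}\sim\sum_{k\ge1}c_kx^{k-1}.
\]
Let $p$ and $q$ be the coefficients of $x^n$ in $R_{NA}$ and $R_{NN}$. We call
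$h_k,\beta_k,v_k$ the \emph{coefficients of level $k$}, with $\beta_k=0$ for
$k<2$. A dot denotes $\partial_u$, and indices of coefficients are moved with
$h$. At level $k$ we write $K=k+\partial_\ell$, so that
$r\partial_r(x^kf(\ell))=-x^kKf$.

\begin{lem}\label{rec}
We have
\begin{align}
a_k&=-\tfrac12K(K-1)\,\tr h_k+\cdots,\label{ak}\\
b_k&=\tfrac12K(n+1-K)\beta_k+\cdots,\label{bk}\\
c_k&=(m-K)\dot h_k+\tfrac12(\tr\dot h_k)h+(K-n)v_kh+\cdots,\label{ck}\\
q&=m\,\dot v_n+\cdots,\label{q}\\
p&=-\tfrac12(n+1+\partial_\ell)\dot\beta_{n+1}+\cdots.\label{p}
\end{align}
The omitted terms are differential polynomials without explicit dependence on
$u$. In \eqref{ak} and \eqref{bk} they involve only levels $<k$. In \eqref{ck}
they involve levels $<k$ and $\beta_k$, in \eqref{q} levels $<n$ and
$h_n,\beta_n$, and in \eqref{p} levels $<n+1$.

Give $h_k$ the weight $k$, give $\beta_k$ and $v_k$ the weight $k-1$, and give
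$\partial_u$ the weight $-1$. In the absence of logarithms, $a_k,b_k,c_k,q,p$
are homogeneous of weights $k$, $k-1$, $k-1$, $n-2$, $n-1$.
\end{lem}

\begin{proof}
Modulo lower levels, the tensors defined in \eqref{coeffs} are
\begin{gather*}
\chi^A{}_B\sim x\delta^A_B-\tfrac12\sum x^{k+1}(Kh_k+\cdots),\qquad
\eta_A\sim-\tfrac12\sum x^{k-1}(K\beta_k+\cdots),\\
\uchi^A{}_B\sim\sum x^k(X_k+\cdots),\qquad
X_k=\tfrac12\big(\dot h_k-\mathcal L_{\beta_k}h-v_kh\big).
\end{gather*}
Inserting these in \eqref{RLL} and \eqref{RLA} gives \eqref{ak} and \eqref{bk}.
In \eqref{RAB}, the four terms that contain $\uchi$ or $\uth$ contribute
\[
2(2-K)X_k+(\tr X_k)h+nX_k-4X_k=(n-2K)X_k+(\tr X_k)h
\]
at level $k$. The other terms contain level $k$ only through $\beta_k$. This
gives \eqref{ck}. At order $x^n$, the coefficient $v_n$ enters \eqref{RNN} only
through $-\partial_u\uth$, and $\beta_{n+1}$ enters \eqref{RNA} only through
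$\partial_u\eta$. This gives \eqref{q} and \eqref{p}.

Finally, pull $g$ back by $(u,r)\mapsto(\lambda u,\lambda r)$ and divide by
$\lambda^2$. A coefficient $f(u)$ of weight $w$ becomes
$\lambda^{-w}f(\lambda u)$, while the Ricci tensor is just pulled back. This
gives the weights.
\end{proof}

\begin{prop}\label{formal}
For every data set there is exactly one series \eqref{exp} that formally solves
$\Ric=0$ and induces $\Xi$, $\mu$, $\nu$ and the expansion of $H^0$.
\end{prop}

\begin{proof}
On polynomials in $\ell$, the operator $K-j$ is bijective if $k\ne j$. If $k=j$,
it is surjective and its kernel consists of the constants. Suppose that the
levels below $k$ are known. We determine level $k$ in four steps.
\begin{enumerate}
\item[(i)] For $k>1$, the equation $a_k=0$ determines $\tr h_k$. At $u=0$ the
result agrees with $H^0$, by the Raychaudhuri equation. For $k=1$ the trace is
prescribed.
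\item[(ii)] For $k\ge2$, the equation $b_k=0$ determines $\beta_k$, except for
$\beta_{n+1}|_{\ell=0}$. By \eqref{p}, this is determined by $p|_{\ell=0}=0$ and
the initial value $\nu$.
\item[(iii)] The equation $\mathring c_k=0$ and the initial value taken from
$H^0$ determine $\mathring h_k$, except for $\mathring h_m|_{\ell=0}$, which is
$\Xi$.
\item[(iv)] The equation $\tr c_k=0$ determines $v_k$, except for
$v_n|_{\ell=0}$. By \eqref{q}, this is determined by $q|_{\ell=0}=0$ and the
initial value $\mu$.
\end{enumerate}
For $k=1$ the omitted term in \eqref{ck} is $\Ric(h)$, which is pure trace when
$m=1$. So no logarithm arises at level one. All the equations used are
necessary, which proves uniqueness.

The resulting series satisfies $R_{LL}=R_{LA}=R_{AB}=0$. Since
$\theta=nx+\cdots$ is invertible, \eqref{B1} gives $R_{LN}=0$. By \eqref{B2},
$(\partial_r+\theta)R_{NA}=0$. If $R_{NA}$ had a leading term $x^kf(\ell)\ne0$,
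then $(n-K)f=0$, so $k=n$ and $f$ is independent of $\ell$. This contradicts
$p|_{\ell=0}=0$. Hence $R_{NA}=0$, and in the same way $R_{NN}=0$.
\end{proof}

Let $\cR$ denote the trace-free part of the omitted terms in $c_m$, so that
\begin{equation}\label{defR}
\mathring c_m=-\partial_\ell\partial_u\mathring h_m+\cR .
\end{equation}
For an expansion without logarithms this is the tensor of Theorem
\ref{main}(\ref{m2}).

\begin{prop}\label{logs}
Let $H^0$ be smooth up to $x=0$, and consider the formal solution. If $n$ is odd
or $n=2$, then $\cR=0$. If $\cR=0$, then $\sigma=\partial_\ell v_n$ depends
neither on $\ell$ nor on $u$. If also $\sigma=0$, the same is true of
$\kappa=\partial_\ell\beta_{n+1}$. The series is free of logarithms if and only
if $\cR$, $\sigma$ and $\kappa$ vanish.
\end{prop}

\begin{proof}
By induction, the coefficients of non-integer level below $m$ vanish, and so
does $\beta_m$ for odd $n$. Hence $\cR=0$ for odd $n$. The case $n=2$ was noted
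above. The first logarithm can arise only where one of the operators in
(ii)--(iv) has a kernel, that is, in $\mathring h_m$, $v_n$ or $\beta_{n+1}$. By
\eqref{defR}, $\mathring h_m$ has none exactly when $\cR=0$. In that case the
omitted terms in $c_n$ and $q$ do not contain $\ell$. So $v_n$ is affine in
$\ell$, and $q=0$ gives $\dot\sigma=0$. If $\sigma=0$, the same argument applies
to $b_{n+1}$ and $p$.
\end{proof}

\section{The radiative obstruction and the ambient metric}

We first check that the normal form is no restriction at a smooth null infinity.

\begin{lem}\label{gauge}
Let $g$ have a smooth null infinity and let $\Ric(g)$ extend smoothly to
$\scri$. Near a cut, $\Omega$ can be chosen so that $\Hess\Omega=0$ on $\scri$.
For such an $\Omega$, let $(u,y)$ be coordinates on $\scri$ in which its
gradient is $\partial_u$. Near any compact part of $\scri$ they extend to smooth
coordinates $(u,x,y)$ in which $g$ is in normal form, with $H,\beta,V$ smooth up
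to $x=0$ and $x/\Omega=1$ on $\scri$.
\end{lem}

\begin{proof}
The conformal transformation law of the Ricci tensor shows that
$\Hess\Omega=f\hat g$ on $\scri$. Under
$(\hat g,\Omega)\mapsto(\omega^2\hat g,\omega\Omega)$ the Hessian on $\scri$
becomes $(\omega f+\partial_u\omega)\hat g$. So we obtain $f=0$ by solving an
ordinary differential equation along the generators.

Extend $u$ and $y$ constantly along the null geodesics of $\hat g$ that leave
the cuts orthogonally and transversally to $\scri$. Let $\lambda$ be their
affine parameter, with $\lambda=0$ and $\hat g(\partial_\lambda,\partial_u)=1$
on $\scri$. In these Gaussian null coordinates
$\hat g(\partial_\lambda,\cdot)=\d u$, and $\Omega=\lambda+O(\lambda^3)$ because
$f=0$. Hence $\partial_\lambda r=-\Omega^{-2}$ has a solution with
$r-\lambda^{-1}$ smooth. In the coordinates $(u,r,y)$ we have
$g(\partial_r,\cdot)=-\d u$, which is \eqref{nf}.

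The function $x=1/r$ equals $\omega\Omega$ with $\omega$ smooth and $\omega=1$
on $\scri$. So $G=x^2g$ is smooth, $G_{uu}=G_{uA}=0$ on $\scri$, and the
$G$-Hessian of $x$ vanishes on $\scri$. The last condition gives
$\partial_uG_{AB}=\partial_xG_{uA}=\partial_xG_{uu}=0$ on $\scri$, which is
\eqref{exp}. Replacing $r$ by $r+c(u,y)$ changes $h_1$ by $-2ch$, so we can
arrange that $\tr h_1=-2uJ$.
\end{proof}

We recall the following from \cite[Chapter 3]{fg}. Let $n=2m\ge4$ be even and
let $\mathsf P$ be the Schouten tensor of $h$. There is a family of metrics
$h_\rho=h+2\rho\mathsf P+\cdots$, smooth in $\rho$, such that the \emph{ambient
metric}
\[
\tilde g=2\rho\,\d r^2+2r\,\d r\,\d\rho+r^2h_\rho
\]
satisfies $\Ric(\tilde g)=O(\rho^{m-1})$. In the coordinates $(r,y,\rho)$ we
have $\Ric(\tilde g)(\partial_r,\cdot)=0$, and the other components do not
depend on $r$. The obstruction tensor is the trace-free tensor defined by
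\begin{equation}\label{fgo}
\big(\rho^{1-m}\Ric(\tilde g)_{AB}\big)\big|_{\rho=0}
=\frac{(-1)^{m-1}(n-2)}{2^{m-1}((m-1)!)^2}\,\cO_{AB}.
\end{equation}
It is conformally covariant, and for $n=4$ it is the Bach tensor. In terms of
$u=-\rho r$, as in \cite[Section 2]{ln}, we get
\begin{equation}\label{amb}
\tilde g=-2\,\d u\,\d r+r^2h_{-ux}.
\end{equation}
Since $\tr\mathsf P=J$, this is in normal form, with $\beta=0$, $V=0$ and each
$h_k$ a multiple of $u^k$. The null infinity of the ambient metric was used in
\cite{msp} to explain the case $n=4$. We now show that \eqref{amb} governs the
highest powers of $u$ in every expansion below level $m$.

\begin{theo}\label{obstruction}
Let $n=2m\ge4$ be even. Consider a series \eqref{exp} whose coefficients of
level $<m$, together with $\beta_m$, have no logarithms and vanish at
non-integer levels. Suppose that $a_k=b_k=c_k=0$ for $k<m$ and that $b_m=0$.
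Then $\cR$ is a polynomial in $u$ of the form
\[
\cR=\frac{n-2}{2^{m-1}((m-1)!)^2}\,u^{m-1}\,\cO+\text{terms of lower degree}.
\]
\end{theo}

\begin{proof}
Mark the coefficients of \eqref{amb} by a tilde. Since $\rho=-ux$, the tensor
$\Ric(\tilde g)$ is smooth in $(u,x,y)$ and of order $x^{m-1}$. So these
coefficients satisfy the assumptions as well.

For two quantities of weight $w$, write $f\approx\tilde f$ if both are
polynomials in $u$ of degree at most $w$ with the same coefficient of $u^w$.
This relation is preserved by products, by derivatives along $S$ and by
$\partial_u$. Hence it is preserved by every homogeneous differential
polynomial.

We claim that $h_k\approx\tilde h_k$, $\beta_k\approx\tilde\beta_k$ and
$v_k\approx\tilde v_k$ for $k<m$. Assume this below level $k$. Then
$\tr h_k\approx\tr\tilde h_k$, by \eqref{ak} if $k>1$ and by the normalisation
if $k=1$. Next, \eqref{bk} gives $\beta_k\approx\tilde\beta_k$. As $k\ne m$, the
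trace-free part of \eqref{ck} now gives $\partial_uh_k\approx\partial_u\tilde
h_k$ in weight $k-1$. The constant of integration has degree $0<k$, so
$h_k\approx\tilde h_k$. As $k\ne n$, the trace of \eqref{ck} gives
$v_k\approx\tilde v_k$. This proves the claim, and $b_m=0$ then gives
$\beta_m\approx\tilde\beta_m$.

By Lemma \ref{rec}, $\cR$ is homogeneous of weight $m-1$ in these coefficients.
Thus $\cR\approx\tilde\cR$, and $\tilde\cR$ is obtained by putting $\rho=-ux$ in
\eqref{fgo}.
\end{proof}

\begin{rem}
In \cite{msp} the field equation is the vanishing of the trace-free part of
$\Hess\Omega+\Omega\,\mathsf P^{\hat g}$. This equals $\Omega E/n$, where $E$ is
the trace-free Ricci tensor of $g$. The radiative obstruction is what remains of
the trace-free tangential equation at order $\Omega^m$ once the lower orders are
solved, that is, when $E=O(\Omega^{m-1})$. The Bianchi identity then gives
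$\d\,\mathrm{Scal}_g=O(\Omega^m)$. As $\mathrm{Scal}_g$ vanishes on a null
boundary, $\Ric(g)=O(\Omega^{m-1})$. Moreover, the gauge $|\d\Omega|^2=0$ of
\cite{msp} forces $\Hess\Omega=0$ on $\scri$. So their tensor is $\cR$ up to a
non-zero numerical factor, and \eqref{conj} proves the conjecture. Compactness
of $S$ is not used for this.
\end{rem}

When $\cO=0$, all three obstructions of Proposition \ref{logs} can be removed at
once.

\begin{prop}\label{nolog}
Let $n$ be odd, or $n=2$, or $\cO=0$, and let $\Xi$ vanish near $u=0$. Then the
formal solution with data $(\Xi,h,0,0)$ has no logarithms. If $n$ is even or
$\Xi=0$, it has only integer powers.
\end{prop}

\begin{proof}
The family $H^0=h$ satisfies the Raychaudhuri equation, so this is a data set.
The last assertion is clear from the recursion. Call a quantity of weight $w$ a
\emph{monomial} if it is $u^w$ times a field on $S$, or zero when $w$ is not a
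non-negative integer. All initial values are zero. So on an interval containing
$0$ on which the earlier coefficients are monomials, steps (i)--(iv) produce
monomials, as long as neither $\Xi$ nor a logarithm enters.

In particular $\cR$ is a monomial on $I$. It vanishes by Theorem
\ref{obstruction} or Proposition \ref{logs}. Near $u=0$ we have $\Xi=0$, so
there $\tr c_n=0$ shows that $\sigma$ is a monomial of degree $n-1\ge1$. Being
independent of $u$, it vanishes on $I$. By \eqref{q}, $v_n$ is then a monomial
near $u=0$. Hence $\kappa$ is a monomial of degree $n$ near $u=0$, and it
vanishes for the same reason.
\end{proof}

\section{Vacuum metrics with prescribed expansion}

Following Rendall's reduction \cite{rendall}, we first solve the equations to
infinite order along $\cone$. This uses an elementary lemma.

\begin{lem}\label{ode}
Consider a linear system $x\partial_xY=AY+f$ on $(0,\varepsilon)\times S$ with
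$A=O(1)$ and $f=O(x^\infty)$. It has exactly one solution $Y=O(x^\infty)$.
\end{lem}

\begin{proof}
By Gronwall's inequality a fundamental matrix $\Phi$, its inverse and each of
their derivatives grow at most like a power of $1/x$. So the solution is
$Y=\Phi\int_0^x\Phi^{-1}f\,\d x/x$.
\end{proof}

\begin{prop}\label{coneprop}
For every data set there is a metric $g_0$ in normal form that induces it and
whose Ricci tensor vanishes to infinite order along $\scri$ and $\cone$. Any two
such metrics agree to infinite order along $\scri$ and $\cone$.
\end{prop}

\begin{proof}
Sum the series of Proposition \ref{formal} by Borel's lemma, and add a term
$O(x^\infty)$ to $H$ so that $H|_{u=0}=H^0$. Then $\Ric=O(x^\infty)$, and this
is not affected by further changes of order $x^\infty$. Suppose that
\begin{equation}\label{ind}
R_{LL}=O(u^{j+1}),\qquad R_{LA},\ R_{AB},\ R_{LN}=O(u^j).
\end{equation}
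For $j=0$ this is the Raychaudhuri equation. Replace $\beta,V,\gamma$ by
\begin{equation}\label{corr}
\beta+u^jB,\qquad V+u^jw,\qquad\gamma+u^{j+1}Z,
\end{equation}
where $B,w,Z$ are $O(x^\infty)$ and independent of $u$. Modulo $u^{j+1}$, the
tensor $\uchi$ changes by $u^j\psi$, where
\[
2\psi=(j+1)Z-\mathcal L_B\gamma-w\chi\quad\text{on }\cone.
\]
So we may use $\psi$ as an unknown instead of $Z$. By \eqref{RLA}--\eqref{RLN},
the coefficients of $u^j$ in $R_{LA}$, $R_{AB}$ and $R_{LN}$ change by
\begin{gather*}
-\tfrac12(\partial_r+\theta)(\gamma B'),\\
2\psi'+(\mathrm{tr}_\gamma\psi)\chi+\theta\psi-2(\chi\psi+\psi\chi)
+(\text{terms in }B),\\
\tfrac12w''+(\text{terms in }B,\psi).
\end{gather*}
Since $r\chi^A{}_B=O(1)$, Lemma \ref{ode} gives, in this order, unique $B$,
$\psi$ and $w$ for which the three coefficients vanish. We still have
$R_{LL}=O(u^{j+1})$, and now \eqref{B1} shows that
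$\partial_uR_{LL}=O(u^{j+1})$. Thus \eqref{ind} holds for $j+1$.

Sum the corrections by Borel's lemma in $u$, with values in the Fr\'echet space
of fields that are $O(x^\infty)$. Then $R_{LL},R_{LA},R_{AB},R_{LN}$ vanish to
infinite order along $\cone$. By \eqref{B2} and Lemma \ref{ode}, applied to
successive Taylor coefficients, so do $R_{NA}$ and $R_{NN}$.

Two metrics as in the statement have the same expansion at $\scri$, by
Proposition \ref{formal}. Their first difference along $\cone$ would therefore
have the form \eqref{corr}. It vanishes because $B,\psi,w$ are unique.
\end{proof}

We remove the remaining error by solving a wave equation backwards from
infinity. Related arguments are used in \cite{dhr} and, at a spacelike conformal
boundary, in \cite{hintz}. The point here is that $xg$, rather than $g$ or
$x^2g$, puts the equations into a form with uniformly bounded coefficients. The
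corresponding frame is the one used near null infinity by Hintz and Vasy
\cite{hv}.

Fix $u_0\in I$ and $\delta>0$ with $u_0-3\delta\in I$. Extend $H,\beta,V$ across
$u=0$ by Seeley's extension operator. Multiply $H-h$, $\beta$ and $V$ by a
cut-off function of $u$ that is $1$ on $[u_0-2\delta,0]$ and supported near this
interval. Then $g_0$ is defined for all $u\in\rr$ and small $x$, and $u$ is
still a null function. Put
\[
\tau=\log r,\qquad t=\tau+u,\qquad
\mathsf e=\d u^2+\d\tau^2+rh,\qquad M_T=\{t\ge T,\ u\le1\},
\]
with $T$ large. The frame $\partial_u,\partial_\tau,r^{-1/2}\partial_A$ shows
that the Riemannian metric $\mathsf e$ has bounded geometry on $M_T$, and that
the same holds uniformly for the level sets $\Sigma_t$ of $t$. Let $D$ be its
Levi-Civita connection. We call a tensor \emph{bounded} if it is bounded with
respect to $\mathsf e$ together with each of its $D$-derivatives. We call it
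\emph{rapid} if it and each of these derivatives decay faster than every
exponential in $t$. Where $u$ is bounded, rapid means $O(x^\infty)$. By
\eqref{exp},
\[
xg_0=-2\,\d u\,\d\tau+rh+x\cdot(\text{bounded}).
\]
So $xg_0$ and its inverse are bounded, and $\d t$ is uniformly timelike for
$xg_0$. As $\d\log r=\d\tau$ is bounded, the Levi-Civita connection $\nabla^0$
of $g_0$ differs from $D$ by a bounded tensor. Hence its curvature is bounded as
a $(1,3)$-tensor.

\begin{lem}\label{wave}
Let $\bar g-xg_0$ be rapid and zero for $u\ge0$.
\begin{enumerate}
\item Consider the following system for a tensor field $\phi$:
\begin{equation}\label{sys}
G^{ab}(\phi)D_aD_b\phi=Q(\phi,D\phi)+f .
\end{equation}
Assume that $G$ and $Q$ are smooth and bounded with all derivatives for small
$|\phi|+|D\phi|$, that $G(0)=\bar g^{-1}$ and $Q(0,0)=0$, and that $f$ is rapid
and supported in a strip $c\le u\le0$. Then for large $T$ there is a rapid
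solution on $M_T$ that vanishes for $u\ge0$.
\item Let $\phi$ be rapid on $\Lambda_c=M_T\cap\{u-x\ge c\}$ and zero for
$u\ge0$. If $|\bar g^{ab}D_aD_b\phi|\le C(|\phi|+|D\phi|)$ on $\Lambda_c$, then
$\phi=0$ on $\Lambda_c$ for large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cut $f$ off between $t=T'$ and $t=T'+1$, and solve \eqref{sys} towards the
past with zero data at $t=T'+1$. We use the local existence, finite propagation
and continuation theorems for quasilinear wave equations
\cite[Chapter VI]{hormander}. In $u\ge0$ the zero field is a solution, and there
$u$ is null and does not decrease towards the future. Hence on each $\Sigma_t$
the solution has compact support in $u\le0$, and no boundary condition is
needed.

Let $E_s(t)=\sum_{j\le s}\|D^j\phi\|_{L^2(\Sigma_t)}$, and let $F_s(t)$ be the
same norm of $f$. Apply $D^j$ with $j<s$ to \eqref{sys}. The result is a wave
equation for $D^j\phi$ whose other terms contain at most $s$ derivatives of
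$\phi$. In each product, at most one factor carries more than $s/2+1$
derivatives. Fix $s_0$ so large that for $s\ge s_0$ the other factors are
controlled pointwise by $E_{s-1}$, using the Sobolev inequality, which is
uniform in $t$. As long as $E_{s_0}$ stays below a fixed small constant, the
energy inequality and Gronwall's lemma give
\begin{equation}\label{energy}
E_s(t)\le C_s\int_t^\infty e^{C_s(t'-t)}F_s(t')\,\d t' .
\end{equation}
The constant $C_{s_0}$ is independent of $T$ and $T'$. For $s>s_0$, the constant
$C_s$ depends in addition only on a bound for $E_{s-1}$.

The volume of $\Sigma_t\cap\operatorname{supp}f$ grows at most exponentially. So
$F_s$, and with it the right side of \eqref{energy}, decays faster than every
exponential. For large $T$, the case $s=s_0$ therefore keeps $E_{s_0}$ below
half of the fixed constant, and the solution exists down to $t=T$. By induction
on $s$, \eqref{energy} holds for all $s$ with constants independent of $T'$. A
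subsequence converges in $C^\infty_{\mathrm{loc}}$ as $T'\to\infty$, and the
limit is a rapid solution.

(2) The $\bar g$-norm of $\d(u-x)=\d u+x\,\d\tau$ has square $-2x+O(x^3)$, and
its product with $\d t$ is $-1+O(x)$. So for large $t$ the hypersurface $u-x=c$
is a spacelike past boundary of $\Lambda_c$, and the energy flux through it can
be dropped in a backward estimate. With $E_1$ taken over
$\Sigma_t\cap\Lambda_c$, we get $E_1(t)\le Ce^{C(t'-t)}E_1(t')$ for $t\le t'$.
Now let $t'\to\infty$.
\end{proof}

\begin{theo}\label{exact}
Let $g_0$ be in normal form, with Ricci tensor vanishing to infinite order along
$\scri$ and $\cone$, and let $u_0\in I$. For small $\varepsilon$ there is a
Ricci-flat metric on $\{u_0\le u\le0,\ 0<x<\varepsilon\}$ that agrees with $g_0$
to infinite order along $\scri$ and $\cone$. Two such metrics that are defined
on a longer $u$-interval are isometric near $[u_0,0]\times S$, by a map that is
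the identity to infinite order along $\scri$ and $\cone$.
\end{theo}

\begin{proof}
For $g=g_0+r\phi$ consider the wave map gauge form
\[
W_a=g_{ab}\,g^{cd}\big(\Gamma(g)^b_{cd}-\Gamma(g_0)^b_{cd}\big).
\]
As is well known,
\begin{equation}\label{reduced}
\Ric(g)_{ab}-\nabla_{(a}W_{b)}
=\Ric(g_0)_{ab}-\tfrac12g^{cd}\nabla^0_c\nabla^0_dg_{ab}+Q^0_{ab}.
\end{equation}
Here $Q^0$ consists of terms quadratic in $\nabla^0g$ and of terms linear in the
curvature of $g_0$. It vanishes for $g=g_0$, and it is unchanged when $g$ and
$g_0$ are multiplied by the same constant. Since
$\nabla^0g=r(\nabla^0\phi+\d\tau\otimes\phi)$, all powers of $r$ cancel in the
last two terms of \eqref{reduced}.

Let $\zeta(u)$ be $1$ for $u\ge u_0-\delta$ and $0$ for $u\le u_0-2\delta$. Put
$f=\zeta\,\Ric(g_0)$ for $u\le0$ and $f=0$ for $u\ge0$. By assumption $f$ is
smooth and rapid. After multiplication by $-2$, the equation
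\begin{equation}\label{target}
\Ric(g)_{ab}-\nabla_{(a}W_{b)}=\Ric(g_0)_{ab}-f_{ab}
\end{equation}
has the form \eqref{sys} with $G(\phi)=(xg_0+\phi)^{-1}$. Lemma \ref{wave}(1)
gives a rapid solution $\phi$ that vanishes for $u\ge0$. Then $W$ is also rapid
and zero for $u\ge0$. For $u_0-\delta\le u\le0$ the right side of \eqref{target}
vanishes, so the Bianchi identity gives
\[
\nabla^b\nabla_bW_a+\Ric(g)_a{}^bW_b=0 .
\]
This holds trivially for $u\ge0$. Multiplying by $r$ and applying Lemma
\ref{wave}(2) with $\bar g=xg$, we find that $W=0$ on $\Lambda_{u_0-\delta}$ for
large $t$. Hence $\Ric(g)=0$ for $u_0\le u\le0$ and small $x$.

For uniqueness, choose $\delta$ so that the two metrics $g_1,g_2$ are defined
for $u_0-3\delta\le u\le0$. Multiply $g_i-g_0$ by $\zeta$ and extend it by zero.
We look for a wave map $\Phi=\exp^{\mathsf e}(X)$ from $g_2$ to $g_1$. Multiply
the wave map equation by $r$ and by the inverse of the differential of
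$\exp^{\mathsf e}$. Both connections differ from $D$ by bounded tensors, so the
result is a system \eqref{sys} for $X$ with $G=(xg_2)^{-1}$. Its source is, up
to sign, the $G$-trace of $\Gamma(g_2)-\Gamma(g_1)$, which is rapid and
supported in $u_0-2\delta\le u\le0$. So there is a rapid solution $X$ that
vanishes for $u\ge0$, and $\Phi$ is a diffeomorphism onto its image for large
$t$.

The gauge form of $g_3=\Phi_*g_2$ relative to $g_1$ vanishes. For large $t$ we
have $\Ric(g_3)=\Ric(g_1)$ on $\Lambda_{u_0-\delta/2}$, since both tensors are
zero for $u\le0$ and the metrics coincide for $u\ge0$. By \eqref{reduced} with
$g_1$ in place of $g_0$, the rapid tensor $x(g_3-g_1)$ satisfies the inequality
of Lemma \ref{wave}(2). Hence it vanishes there for large $t$.
\end{proof}

\begin{cor}\label{realise}
Let $g$ have a smooth null infinity $(u_-,u_+)\times S$, with $S$ closed and the
first factor along the generators, and let $\Ric(g)=O(\Omega^\infty)$. Near
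every compact part of $\scri$ there is a Ricci-flat metric that differs from $g$
by $O(\Omega^\infty)$.
\end{cor}

\begin{proof}
Use Lemma \ref{gauge}, with $u=0$ beyond the compact part. Replacing $\gamma$ by
$\omega^2\gamma$ in \eqref{RLL} gives zero exactly when
\begin{equation}\label{ray}
n\,\omega''+2\theta\omega'=R_{LL}\,\omega .
\end{equation}
On $\cone$ this has a solution $\omega=1+O(x^\infty)$, by Lemma \ref{ode}. So
\eqref{data} becomes a data set after a change of $H^0$ by $O(x^\infty)$. By
Proposition \ref{formal} its formal solution is the Taylor series of $g$, and
Theorem \ref{main}(\ref{m1}) applies.
\end{proof}

\begin{rem}
Einstein metrics have $\cO=0$ \cite{fg}. So, for example, $\mathbb{CP}^2$ and
the Ricci-flat K3 surfaces are cuts of smooth radiating null infinities in
dimension six. A product of two round $2$-spheres of different radii is not
Bach-flat. It still occurs in Theorem \ref{main}(\ref{m1}), but for smooth $H^0$
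a term $x^2\log x$ in $H$ is then unavoidable, by \eqref{defR} and Theorem
\ref{obstruction}.
\end{rem}

\section*{Appendix}

We collect the connection and the Ricci tensor of a metric of the form
\eqref{nf}. A prime denotes $\partial_r$. Traces, products and divergences of
tensors on $S$ are taken with respect to $\gamma=r^2H$. The fields $L$ and $N$
are null and orthogonal to $S$, with $g(L,N)=-1$. Put
\begin{equation}\label{coeffs}
\chi=\tfrac12\gamma',\qquad
\uchi=\tfrac12\big(\partial_u\gamma-\mathcal L_\beta\gamma-V\chi\big),\qquad
\eta_A=\tfrac12\gamma_{AB}(\beta^B)',
\end{equation}
and $\theta=\tr\chi$, $\uth=\tr\uchi$, $\xi_A=\frac12\partial_AV$. Koszul's
formula gives
\begin{align*}
\nabla_LL&=0,&\nabla_NL&=\eta+\tfrac12V'L,&
\nabla_AL&=\chi_A{}^B\partial_B-\eta_AL,\\
\nabla_LN&=-\eta,&\nabla_NN&=\xi-\tfrac12V'N,&
\nabla_AN&=\uchi_A{}^B\partial_B+\eta_AN,
\end{align*}
and $\nabla_A\partial_B=\nabla^\gamma_A\partial_B+\uchi_{AB}L+\chi_{AB}N$. For
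$R_{AB}$ we use the Gauss equation and
\[
g(R(L,\partial_A)N,\partial_B)
=\uchi'_{AB}-(\uchi\chi)_{AB}+\nabla^\gamma_A\eta_B-\eta_A\eta_B .
\]
For the other components we use the identity
\[
\Ric(X,Y)=\mathrm{div}_g(\nabla_XY)-X(\mathrm{div}_gY)
-\tr(\nabla X\circ\nabla Y).
\]
The result is
\begin{align}
R_{LL}&=-\theta'-|\chi|^2,\label{RLL}\\
R_{LA}&=\big({-}(\partial_r+\theta)\eta+\dv\chi-\d\theta\big)_A,\label{RLA}\\
R_{AB}&=\big(\Ric(\gamma)+2\uchi'+\uth\chi+\theta\uchi
-2(\chi\uchi+\uchi\chi)\big)_{AB}\label{RAB}\\
&\qquad+2\nabla^\gamma_{(A}\eta_{B)}-2\eta_A\eta_B,\notag\\
R_{LN}&=\tfrac12V''-\uth'-\chi\cdot\uchi-\dv\eta-2|\eta|^2,\label{RLN}\\
R_{NA}&=\big((\partial_u-\mathcal L_\beta-\tfrac12V\partial_r+\uth)\eta
+\dv\uchi-\d\uth+\xi'-\chi\xi\big)_A,\label{RNA}\\
R_{NN}&=-N\uth-|\uchi|^2-\tfrac12V'\uth+\dv\xi-2\eta\cdot\xi.\label{RNN}
\end{align}
The $L$-component of the contracted Bianchi identity is
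\begin{equation}\label{B1}
\begin{split}
\theta R_{LN}={}&-\tfrac12(\gamma^{AB}R_{AB})'-\chi^{AB}R_{AB}
+\gamma^{AB}(\nabla^\gamma_A+2\eta_A)R_{LB}\\
&-(N+\uth-V')R_{LL}.
\end{split}
\end{equation}
Modulo $R_{LL},R_{LA},R_{AB},R_{LN}$ and their first derivatives, the other
components are
\begin{equation}\label{B2}
(\partial_r+\theta)R_{NA}\equiv0,\qquad
(\partial_r+\theta)R_{NN}\equiv\gamma^{AB}(\nabla^\gamma_A-2\eta_A)R_{NB}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{ac} M.~T. Anderson and P.~T. Chru\'sciel. Asymptotically simple
solutions of the vacuum Einstein equations in even dimensions. \emph{Comm. Math.
Phys.} 260, 2005.

\bibitem{capone} F.~Capone. General null asymptotics and
superrotation-compatible configuration spaces in $d\ge4$. arXiv:2108.01203.

\bibitem{cmpt} F.~Capone, P.~Mitra, A.~Poole and B.~Tomova. Phase space
renormalization and finite BMS charges in six dimensions. arXiv:2304.09330.

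\bibitem{cms} P.~T. Chru\'sciel, M.~A.~H. MacCallum and D.~B. Singleton.
Gravitational waves in general relativity XIV. Bondi expansions and the
``polyhomogeneity'' of $\scri$. \emph{Phil. Trans. Roy. Soc. London A} 350,
1995.

\bibitem{dhr} M.~Dafermos, G.~Holzegel and I.~Rodnianski. A scattering theory
construction of dynamical vacuum black holes. arXiv:1306.5364.

\bibitem{fg} C.~Fefferman and C.~R. Graham. \emph{The Ambient Metric}. Annals of
Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{friedrich} H.~Friedrich. On the regular and the asymptotic
characteristic initial value problem for Einstein's vacuum field equations.
\emph{Proc. Roy. Soc. London A} 375, 1981.

\bibitem{hvz} D.~Hilditch, J.~A. Valiente Kroon and P.~Zhao. Improved existence
for the characteristic initial value problem with the conformal Einstein field
equations. arXiv:2006.13757.

\bibitem{hintz} P.~Hintz. Asymptotically de Sitter metrics from scattering data
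in all dimensions. \emph{Phil. Trans. Roy. Soc. A} 382, 2024.

\bibitem{hv} P.~Hintz and A.~Vasy. Microlocal analysis near null infinity in
asymptotically flat spacetimes. Preprint, 2023.

\bibitem{hw} S.~Hollands and R.~M. Wald. Conformal null infinity does not exist
for radiating solutions in odd spacetime dimensions. \emph{Class. Quantum Grav.}
21, 2004.

\bibitem{hormander} L.~H\"ormander. \emph{Lectures on Nonlinear Hyperbolic
Differential Equations}. Springer, 1997.

\bibitem{kk} I.~Kadar and L.~Kehrberger. Scattering, polyhomogeneity and
asymptotics for quasilinear wave equations from past to future null infinity.
arXiv:2501.09814.

\bibitem{kannar} J.~K\'ann\'ar. On the existence of $C^\infty$ solutions to the
asymptotic characteristic initial value problem in general relativity.
\emph{Proc. Roy. Soc. London A} 452, 1996.

\bibitem{ln} T.~Leistner and P.~Nurowski. Conformal structures with
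$\mathrm G_{2(2)}$-ambient metrics. arXiv preprint, 2009.

\bibitem{msp} M.~Mars and G.~S\'anchez-P\'erez. Asymptotic expansion of the
metric at null infinity. arXiv:2602.05061.

\bibitem{rendall} A.~D. Rendall. Reduction of the characteristic initial value
problem to the Cauchy problem and its applications to the Einstein equations.
\emph{Proc. Roy. Soc. London A} 427, 1990.

\bibitem{rf} A.~Riello and L.~Freidel. Renormalization of conformal infinity as
a stretched horizon. arXiv:2402.03097.

\bibitem{thesis} G.~S\'anchez-P\'erez. Abstract null hypersurfaces and
characteristic initial value problems in General Relativity. arXiv:2604.19668.

\bibitem{wang} F.~Wang. Radiation field for Einstein vacuum equations with
spacial dimension $n\ge4$. Preprint, 2013.

\end{thebibliography}
\end{document}
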